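\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\supp}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}

\title{The coalescent point process of branching trees\\ without truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lambert and Popovic coded the genealogy of a Bienaym\'e--Galton--Watson (BGW) population by a coalescent point process with multiplicities. They obtained its scaling limit after discarding all coalescence times below a threshold $\eps$. We remove the threshold. Indexed by the rescaled population, the whole process converges if and only if the sizes of the surviving families do. This criterion is strictly weaker than the usual hypotheses, and it also holds in varying environment.

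For every branching mechanism satisfying Grey's condition, the limit is a strong Markov process of point measures with an explicit resolvent. We construct it almost surely from a Poisson point process by successive insertions.

We also decide whether the Poisson embedding proposed by Lambert and Popovic converges as $\eps\to0$. It converges almost surely when the branching mechanism has a Gaussian component. Otherwise it degenerates, and no nonanticipating embedding in a time-homogeneous Poisson point process exists.
\end{abstract}

\section{Introduction}

When a population is ordered in a way compatible with its ancestry, its genealogy is determined by the coalescence times $A_i$ of the neighbors $i$ and $i+1$. For birth--death processes and splitting trees these times are independent, and for the Brownian tree they form a Poisson point process \cite{AP,L,P}. In a general BGW tree, one ancestor can account for several of them. Lambert and Popovic \cite{LP} therefore introduced a point measure $B_i$ that records the ancestors already met, together with the number of times each will be met again. For a continuous-state branching (CSB) process they kept only the coalescence times larger than $\eps$, and obtained a Markov chain $(B_i^\eps)$. Their invariance principle \cite[Theorem 4.3]{LP} states that the correspondingly discretized BGW sequence converges to this chain. It assumes that the population sizes converge to the CSB process, and that an additional extinction condition holds.

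The discretization loses the small coalescence times, and also the sizes of the families. The law of the untruncated process is left open in \cite[Remark 6]{LP}. That remark proposes to obtain it by truncating the atoms of a certain Poisson point process, and leaves the convergence of this scheme as $\eps\to0$ undecided.

The closest later work is that of Foucart, Ma and Mallein \cite{FMM}. They answered the first part of the question by another route: under Grey's condition, they defined the complete genealogy as a consecutive coalescent built on the flow of subordinators of \cite{BLG}. That process runs backwards in time, whereas ours runs across the population. The underlying genealogy is the same, and we do not claim its existence as new. In the discrete case, Blancas and Palau \cite{BP} showed that $(B_i)$ need not be Markov, contrary to \cite[Theorem 2.2]{LP}, and replaced it by a vector-valued chain. We do not use that theorem. Limit theorems for reduced trees go back to \cite{FSS} and \cite[Section 2.7]{DLG}. For varying environments with binary limits, see \cite{BFS,K}.

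Our main result, Theorem~\ref{thm:conv}, is an invariance principle with no discretization. Rescale individuals by $p$ and generations by $\gamma_p$. The point process $\sum_i\delta_{(i/p,A_i/\gamma_p)}$ and the process of multiplicities converge jointly, the latter in the Skorokhod topology, if and only if for each $x>0$ the rescaled size of a surviving family of age $\gamma_px$ converges to its CSB analogue. The hypotheses of \cite{LP} imply this condition. Once the population sizes converge, Grey's condition and the extinction condition are both necessary even for tightness (Theorem~\ref{thm:compare}). On the other hand, the population sizes need not converge to the CSB process at all (Proposition~\ref{prop:example}).

We describe the limit in two ways. Theorem~\ref{thm:constr} constructs it from the Poisson point process of \cite[Remark 6]{LP}, by inserting new intervals where that remark truncates atoms. Theorem~\ref{thm:markov} shows that its multiplicities form a strong Markov process in the local time scale, and computes the resolvent. Supercritical mechanisms are allowed throughout, including those with infinite mean or explosion.

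Finally, we settle the convergence of the original scheme. Let $\beta$ be the Gaussian coefficient. If $\beta>0$, the scheme converges almost surely, and is eventually constant on each compact window. If $\beta=0$, it converges to the null measure (Theorem~\ref{thm:poisson}). No other nonanticipating Poisson embedding can repair this, because the coalescence times then occur on a predictable set of zero Lebesgue measure (Theorem~\ref{thm:noembed}).

\section{The truncated coalescent point process}

\subsection{The discrete model}\label{sec:discrete}

We use the doubly infinite embedding of \cite[Section 2.1]{LP}. Each generation consists of individuals $1,2,\ldots$, who reproduce independently, and children are labeled in the order of their mothers. The offspring law may depend on the generation, but is never $\delta_0$. Let $Z_n$ be the number of descendants in generation $0$ of a given individual of generation $-n$. When this set of descendants is nonempty, we call it an \emph{$n$-family}. Let $1+\zeta_n'$ be the number of $(n-1)$-families in an $n$-family.

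By the branching property, the $n$-families are obtained by grouping consecutive $(n-1)$-families into blocks of i.i.d.\ sizes distributed as $1+\zeta_n'$, independently for different $n$. In particular, the sizes of the $n$-families are i.i.d., distributed as $Z_n$ given $Z_n>0$.

Let $D_i(n)$ be the number of $(n-1)$-families that lie to the right of $i$ within the $n$-family of $i$. The coalescence time of $i$ and $i+1$ is $A_i=\min\{n:D_i(n)\ne0\}$. We set $N_i=D_i(A_i)$, with $N_i=1$ if $A_i=\infty$. The description by blocks gives the following rule, which is \cite[Theorem 2.1]{LP} in constant environment.
\begin{quote}
(D) The $D_1(n)$ are independent and distributed as the $\zeta'_n$. To pass from $D_i$ to $D_{i+1}$, decrease coordinate $A_i$ by one, resample all lower coordinates independently, and keep all higher ones.
\end{quote}

Borrowing the vocabulary of \cite{LUB}, we call \emph{comb} a collection of \emph{teeth} $(t,A_t,N_t)\in(0,\infty)\times(0,\infty]\times\NN$ at distinct positions $t$, with finitely many in each set $[0,t_0]\times(\eps,\infty]\times\NN$. The \emph{mark} $(A_t,N_t)$ consists of a \emph{depth} and a \emph{multiplicity}. We set $A_t=0$ where there is no tooth. Combs are viewed as point measures, with the vague topology. To a comb we associate the point measures on $(0,\infty)$
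\begin{equation}\label{eq:B}
B^*_t=\sum_{s\le t}(N_s-1)\,\delta_{A_s}\indic{A_u<A_s\text{ for all }u\in(s,t]}.
\end{equation}
For the comb with teeth $(i,A_i,N_i)$, the measure $B_i=B_i^*+\delta_{A_i}$ is the coalescent point process with multiplicities of \cite{LP}.

\subsection{Branching mechanisms}

Let
\[
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}\bigl(e^{-\lambda z}-1+\lambda z\indic{z<1}\bigr)\Lambda(dz),
\]
where $\beta\ge0$ and $\int(1\wedge z^2)\Lambda(dz)<\infty$. For $\lambda>0$, let $u_x(\lambda)$ solve $\partial_xu_x=-\psi(u_x)$ with $u_0=\lambda$. The CSB process started from $1$ has Laplace transform $e^{-u_x(\lambda)}$ at time $x$. The limit $v(x)=u_x(\infty)$ is finite for $x>0$ if and only if \emph{Grey's condition} holds, that is, $\psi$ is eventually positive and $\int^\infty d\lambda/\psi(\lambda)<\infty$ \cite{Grey}. We assume this condition except in Theorem~\ref{thm:compare}. Then $v'=-\psi(v)$ and $v(0+)=\infty$.

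Since $u_x$ is a bounded Bernstein function, there is a law $\mu_x$ on $(0,\infty]$ with Laplace transform
\begin{equation}\label{eq:phi}
\varphi_x(\lambda)=1-h_x(\lambda),\qquad h_x(\lambda):=u_x(\lambda)/v(x),\qquad\lambda>0.
\end{equation}
It is the law of a surviving family of age $x$, and it charges $\infty$ only when the CSB process can explode. Set
\[
\kappa(x)=\frac{\psi(v(x))}{v(x)},\qquad c(x)=\frac{\kappa(x)}{v(x)},\qquad
r_n(x)=v(x)^n\Bigl(\beta\indic{n=1}+\int e^{-v(x)z}\frac{z^{n+1}}{(n+1)!}\Lambda(dz)\Bigr),
\]
and $r=\sum_{n\ge1}r_n$. We have $\kappa(0+)=\infty$ and $c(0+)=\beta$. Expanding $\psi$ around $v=v(x)$ gives
\begin{gather}
\sum_{n\ge1}r_n(x)(s^{n+1}-s)=\frac{\psi(v(1-s))-(1-s)\psi(v)}{v},\qquad0\le s\le1,\label{eq:gen}\\
r=\psi'(v)-\kappa,\qquad\kappa'=-r\kappa,\qquad(\log c)'=\kappa-r.\label{eq:der}
\end{gather}
Let $\nu$ be the measure on $(0,\infty]\times\NN$ given by $\nu(dx,n)=\kappa(x)r_n(x)\,dx$ for $x<\infty$, with an additional mass $\kappa(\infty)$ at $(\infty,1)$. On finite depths, this is the intensity proposed in \cite[Remark 6]{LP}. It gives mass $\kappa(\eps)$ to $\{x>\eps\}$, and we write $\nu_\eps$ for its normalized restriction to this set.

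\subsection{The truncation rule}

For a finite point measure $b$ on $(0,\infty)$, let $\supp(b)$ be its smallest atom, with $\supp(0)=\infty$. In state $b$, the \emph{truncation rule} transforms an input $(x,n)$ as follows.
\begin{itemize}
\item If $b=0$ or $x<\supp(b)$, the output is $(x,n)$ and the new state is $b+(n-1)\delta_x$. We call this a \emph{push}.
\item Otherwise the output is $(\supp(b),b(\{\supp(b)\}))$ and the new state is $b-\delta_{\supp(b)}$. We call this a \emph{pop}.
\end{itemize}
The \emph{$\eps$-chain} is the sequence of outputs produced by i.i.d.\ inputs of law $\nu_\eps$, starting from $b=0$ unless stated otherwise. Its state is given by \eqref{eq:B}. Adding a unit mass at the depth of the current output gives the chain $(B_i^\eps)$ of \cite[Theorem 4.2]{LP}.

Call a step an \emph{$x$-step} if its output is deeper than $x$. Let $G_{y,x}\le\infty$ be the index of the first $x$-step of the $y$-chain, and let $g_{y,x}(s)=\EE s^{G_{y,x}}$ for $0<s<1$.

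\begin{lemma}\label{lem:chain}
Let $0<y<x$.
\begin{enumerate}
\item[(i)] The outputs of the $x$-steps are obtained by applying the truncation rule to the inputs of the $x$-steps alone.
\item[(ii)] In law, the $y$-chain is a concatenation of i.i.d.\ blocks of marks of depth at most $x$, separated by the terms of an independent $x$-chain. The concatenation stops at the first infinite block, if there is one.
\item[(iii)] We have $g_{y,x}(\varphi_y(\lambda))=\varphi_x(\lambda)$ and
\begin{equation}\label{eq:ode}
\partial_x\varphi_x=\sum_{n\ge1}r_n(x)(\varphi_x^{n+1}-\varphi_x).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
An $x$-step occurs exactly when the input is deeper than $x$ and the state has no atom in $(0,x]$. The part of the state above $x$ changes only at these steps, which proves (i).

Replace each input deeper than $x$ by a fixed symbol. The censored sequence determines the $x$-steps and all the other outputs, and it regenerates at each $x$-step. The hidden values are i.i.d.\ with law $\nu_x$, independently of the censored sequence. This proves (ii).

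If the first input is $(z,n)$ with $z\le x$, the state returns to $0$ after $n-1$ independent waiting times distributed as $G_{y,z}$. Hence
\[
\kappa(y)g_{y,x}(s)=s\kappa(x)+s\,g_{y,x}(s)\int_y^x\kappa(z)\sum_nr_n(z)g_{y,z}(s)^{n-1}\,dz.
\]
Divide by $s\,g_{y,x}(s)$ and differentiate in $x$, using \eqref{eq:der}. This shows that $x\mapsto g_{y,x}(s)$ solves \eqref{eq:ode}, with value $s$ at $x=y$. By \eqref{eq:gen}, $w(x)=v(x)(1-g_{y,x}(s))$ then solves $w'=-\psi(w)$. So $w(x)=u_{x-y}(v(y)(1-s))$, and taking $s=\varphi_y(\lambda)$ gives (iii).
\end{proof}

\section{The coalescent point process in the continuous case}

\subsection{Construction by insertion}

Let $\cN$ be a Poisson point process of atoms $(\ell,x,n)$, $\ell\ge0$, with intensity $d\ell\,\nu(dx,n)$. We use it to define two combs.

The \emph{truncation comb} $\cT^\eps$ is the scheme of \cite[Remark 6]{LP}. Feed the atoms deeper than $\eps$ to the truncation rule, in increasing order of $\ell$, and place each output at the position of its input.

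For the second comb, attach to each atom $(\ell,x,n)$ independent exponential \emph{spacings} $e_1,\ldots,e_{n-1}$ with parameter $\kappa(x)$. To \emph{insert} this atom in a comb, move all teeth beyond $\ell$ to the right by $e_1+\cdots+e_{n-1}$, and add the teeth
\[
(\ell,x,n),\quad(\ell+e_1,x,n-1),\quad\ldots,\quad(\ell+e_1+\cdots+e_{n-1},x,1).
\]
The \emph{insertion comb} $\cI^\eps$ is obtained from the empty comb by inserting all atoms deeper than $\eps$, in decreasing order of depth. Teeth only move to the right, so the restriction of $\cI^\eps$ to $[0,t_0]$ depends only on the finitely many such atoms with $\ell\le t_0$. A tooth that is moved to infinity is discarded.

\begin{lemma}\label{lem:same}
The combs $\cI^\eps$ and $\cT^\eps$ have the same law. The positions of their teeth form a Poisson process of rate $\kappa(\eps)$, and the marks form an independent $\eps$-chain.
\end{lemma}

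\begin{proof}
This is clear for $\cT^\eps$. Read $\cI^\eps$ from left to right, and let $b_\ell$ be its state \eqref{eq:B} at $\ell$. The intervals inserted with atoms of depth at most $x$ cover exactly the points $\ell$ where $b_\ell((0,x])>0$. Therefore an atom $(\ell_0,x,n)$ produces its first tooth when the clock
\[
\sigma_x(\ell)=\mathrm{Leb}\{\ell'\le\ell:b_{\ell'}((0,x])=0\}
\]
reaches $\ell_0$. Similarly, the current spacing of an atom of depth $x$ is used up at unit speed while $\supp(b_\ell)=x$, and is frozen otherwise.

Let $\ell_k$ be the position of the $k$th tooth, with $\ell_0=0$. We prove by induction that the following holds given the comb on $[0,\ell_k]$. The atoms not yet met, shifted by $(\ell,x,n)\mapsto(\ell-\sigma_x(\ell_k),x,n)$, form a Poisson process with the original intensity. The remaining parts of the unfinished spacings are independent of them and of each other, and are exponential with their original parameters.

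Assume this, and let $b=b_{\ell_k}$. Until the next tooth, only the clocks of the depths $x<\supp(b)$ run, or all clocks if $b=0$. The next tooth is thus the first of two independent events. One is the arrival of an atom of such a depth, at rate $\nu(dx,n)$, which is a push. The other, present if $b\neq0$, is the end of the current spacing, at rate $\kappa(\supp(b))$, which is a pop. The total rate is $\kappa(\eps)$, and the mark is that given by the truncation rule with an input of law $\nu_\eps$. The Markov property of the Poisson process at its first atom, and the lack of memory of the spacings, restore the induction hypothesis.
\end{proof}

For a tooth $\theta$ created by an insertion, let $K_\eps(\theta)$ and $\ell_\eps(\theta)$ be its rank and its position in $\cI^\eps$. Both are infinite if $\theta$ has been discarded, and both increase as $\eps$ decreases.

\begin{theorem}\label{thm:constr}
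Almost surely, for every tooth $\theta$, the limits
\[
t(\theta)=\lim_{\eps\to0}\frac{K_\eps(\theta)}{v(\eps)}=\lim_{\eps\to0}c(\eps)\ell_\eps(\theta)
\]
exist in $(0,\infty]$ and are equal. The teeth with $t(\theta)<\infty$, placed at $t(\theta)$, form a comb $\cC$ with the following properties.
\begin{enumerate}
\item[(i)] The comb $\cI^\eps$, with positions multiplied by $c(\eps)$, converges a.s.\ to $\cC$.
\item[(ii)] For each $x>0$, $\cC$ is in law a concatenation of i.i.d.\ pieces, called \emph{$x$-families}, separated by teeth whose marks form an independent $x$-chain. An $x$-family has teeth of depth at most $x$, and its length has law $\mu_x$.
\item[(iii)] The positions of the teeth are a.s.\ dense in $(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use a martingale of Seneta--Heyde type. Let $\theta_k$ be the $k$th tooth of $\cI^x$, and write $K_y=K_y(\theta_k)$. Take $z<y\le x$. On $\{K_z<\infty\}$, the variables $K_{y'}$, $y\le y'\le x$, are determined by the marks of the teeth of $\cI^z$ deeper than $y$. Lemmas~\ref{lem:same} and~\ref{lem:chain} therefore give
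\[
\EE\bigl[\varphi_z(\lambda)^{K_z}\mid K_{y'},\ y\le y'\le x\bigr]=g_{z,y}(\varphi_z(\lambda))^{K_y}=\varphi_y(\lambda)^{K_y}.
\]
This bounded martingale converges a.s.\ as $y\downarrow0$. Since $-\log\varphi_y(\lambda)\sim\lambda/v(y)$, the ratio $K_y/v(y)$ converges a.s.\ to a limit $t(\theta_k)\in[0,\infty]$, and $\EE e^{-\lambda t(\theta_k)}=\varphi_x(\lambda)^k$. By Lemma~\ref{lem:chain}(ii), $(K_y(\theta_k))_k$ is a random walk, and so $(t(\theta_k))_k$ is a random walk with step law $\mu_x$. Its finite values are thus positive, distinct and locally finite. Letting $x$ range over the rationals shows that $\cC$ is a comb.

Define $\eps_j$ by $v(\eps_j)=j$ for large $j$. The position $\Gamma_j(m)$ of the $m$th tooth of $\cI^{\eps_j}$ is a sum of $m$ independent exponential variables with parameter $\kappa(\eps_j)$. Chernoff's bound and the Borel--Cantelli lemma show that a.s., for every $\delta>0$,
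\[
\sup_{m\ge\delta j}\bigl|\kappa(\eps_j)\Gamma_j(m)/m-1\bigr|\longrightarrow0.
\]
Hence $c(\eps_j)\ell_{\eps_j}(\theta)\to t(\theta)$. The function $\psi(\lambda)/\lambda$ is concave and increases to infinity, so $\kappa(\eps_{j+1})/\kappa(\eps_j)\to1$. As $\ell_\eps$, $\kappa$ and $v$ are monotone, the convergence holds along all $\eps$. This also proves (i).

By the two lemmas, the rescaled comb $\cI^\eps$ is a concatenation of i.i.d.\ pieces separated by an independent $x$-chain. The first piece converges a.s., together with its length, to the part of $\cC$ that precedes the first tooth deeper than $x$. Concatenation is continuous when the sum of the lengths is infinite, and (ii) follows.

Finally, let $W$ have law $\mu_\eps$. The mean number of $\eps$-families that begin before an independent standard exponential time is $1/h_\eps(1)$. So the probability that one of them is longer than $\delta$ is at most
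\[
\frac{\PP(W>\delta)}{h_\eps(1)}\le\frac{\EE(1-e^{-W})^2}{(1-e^{-\delta})^2h_\eps(1)}
=\frac{2u_\eps(1)-u_\eps(2)}{(1-e^{-\delta})^2u_\eps(1)}.
\]
This tends to $0$ with $\eps$, which gives (iii).
\end{proof}

We write $\cA=\sum_t\delta_{(t,A_t)}$ for the comb $\cC$ without its multiplicities, and $W_x$ for the position of its first tooth deeper than $x$.

\begin{rem}
In the (sub)critical case, $\cA$ is the process of excursion depths of the height process in the local time scale that is considered in \cite[Remark 6]{LP}. Indeed, its nested $\eps$-chains have the law found in \cite[Theorem 4.2]{LP}, and local time is obtained by counting $\eps$-families and dividing by $v(\eps)$ \cite[Section 4]{DLG2}. This identification is not needed below. When $\Lambda=0$, no interval is ever inserted, and $\cC$ is the Poisson process $\cN$ with positions multiplied by $\beta$.
\end{rem}

\subsection{Law of the coalescent point process}

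Let $E$ be the set of point measures $b$ on $(0,\infty)$ such that $\int b(dx)/v(x)<\infty$. List the atoms of $b\in E$, with repetitions, as $a_1\ge a_2\ge\cdots$. Take an $a_j$-family $F_j$ for each $j$, and a copy of $\cC$, all independent. Let $\PP_b$ be the law of the concatenation
\[
\ldots,\quad F_2,\quad\text{a tooth of depth }a_2,\quad F_1,\quad\text{a tooth of depth }a_1,\quad\cC,
\]
where the tooth following $F_j$ has multiplicity $\#\{i\le j:a_i=a_j\}$. As before, the concatenation stops at the first infinite piece. It is well defined even if $b$ has infinitely many atoms. Indeed, $h_a(1)\sim1/v(a)$ as $a\to0$, so the lengths $|F_j|$ satisfy $\sum_j(|F_j|\wedge1)<\infty$ a.s. For a list with $a_j\to0$ and $\sum_j1/v(a_j)=\infty$, the same sum would diverge a.s.

Under $\PP_b$, we define $B_t^*$ by adding to \eqref{eq:B} the atoms of $b$ that are deeper than all teeth in $(0,t]$. The law of $\cC$ is $\PP_0$.

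\begin{theorem}\label{thm:markov}
Let $b\in E$. Under $\PP_b$, the process $B^*$ is c\`adl\`ag for the vague topology on $(0,\infty)$, and it has the following properties.
\begin{enumerate}
\item[(i)] Let $\tau$ be a stopping time of the right-continuous filtration $(\cF_t)$ of the comb. On $\{\tau<\infty\}$, we have $B^*_\tau\in E$ a.s., and given $\cF_\tau$, the comb after $\tau$ has law $\PP_{B^*_\tau}$. In particular, $B^*$ is a strong Markov process.
\item[(ii)] Let $\ee$ be an independent exponential time with parameter $\lambda$. Flag each atom $a_j$ of $b$ independently with probability $h_{a_j}(\lambda)$, and let $J$ be the largest flagged index. If no atom is flagged, set $J=0$ and $a_0=\infty$. Then
\[
B^*_{\ee}\overset{d}{=}\sum_{1\le j\le J}\delta_{a_j}+\sum_{(x,k)\in\Pi_\lambda,\ x<a_J}k\,\delta_x,
\]
where $\Pi_\lambda$ is an independent Poisson point process on $(0,\infty)\times\NN$ with intensity
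\[
\sum_{j\ge1}\varphi_x(\lambda)^j\,r_{j+k}(x)\,dx.
\]
\end{enumerate}
\end{theorem}

The resolvent comes from the following spine decomposition, which we will use again in Section~\ref{sec:poisson}. The idea of looking at the genealogy from an exponential position is taken from the Poisson sampling in \cite{FMM,JL}.

A tooth at $s<t$ is \emph{visible from $t$} if there is no deeper tooth in $(s,t)$. For each finite depth $x$ of a visible tooth, let $j\ge1$ be the number of visible teeth of depth $x$, and let $k+1\ge1$ be the multiplicity of the last of them. Let $V_t$ be the set of these triples $(x,j,k)$.

\begin{lemma}\label{lem:spine}
Work under $\PP_0$, and fix $\lambda,R>0$.
\begin{enumerate}
\item[(i)] The set $V_\ee$ is Poisson with intensity $\varphi_x(\lambda)^jr_{j+k}(x)\,dx$. Its restriction to $\{x<R\}$ has the same law conditionally on $\ee<W_R$.
\item[(ii)] Under the probability $\varphi_R(\lambda)^{-1}e^{-\lambda W_R}\,\PP_0$, the set $V_{W_R}$ is Poisson on $\{x<R\}$, with intensity $\varphi_x(\lambda)^jr_j(x)\indic{k=0}\,dx$.
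\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eps<R$ and set $s=\varphi_\eps(\lambda)$. By Theorem~\ref{thm:constr}(ii), the number of teeth deeper than $\eps$ that precede $\ee$ is independent of the $\eps$-chain, and it equals $i$ with probability $(1-s)s^i$. Give each input the weight $s\,\nu_\eps(dx,n)$, and each word of inputs the product weight. Call a finite word, possibly empty, \emph{$x$-closed} if it leads from state $0$ to state $0$ with no output deeper than $x$. Let $U(x)$ be the total weight of these words. The first $x$-step is an input deeper than $x$ that follows an $x$-closed word. So Lemma~\ref{lem:chain}(iii) gives
\begin{equation}\label{eq:U}
U(x)\,s\,\kappa(x)/\kappa(\eps)=\varphi_x(\lambda).
\end{equation}

Suppose that $\ee<W_R$ and that the points of $V_\ee$ deeper than $\eps$ are $(x_l,j_l,k_l)$, $1\le l\le m$, with $x_1>\cdots>x_m$. Cutting at the visible teeth splits the word read before $\ee$ in a unique way. For $l=1,\ldots,m$ in turn, it consists of
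\begin{itemize}
\item an $x_l$-closed word followed by the input $(x_l,j_l+k_l)$;
\item then, $j_l-1$ times, an $x_l$-closed word followed by an input deeper than $x_l$.
\end{itemize}
Conversely, every such word produces this configuration. By \eqref{eq:U}, the probability of the event is
\[
(1-s)\prod_{l=1}^m\varphi_{x_l}(\lambda)^{j_l}\,r_{j_l+k_l}(x_l)\,dx_l.
\]
Up to a constant, these are the densities of the stated Poisson process on $\{\eps<x<R\}$. Letting $\eps\to0$ proves the conditional statement in (i). The restriction of $V_\ee$ to $\{x<R\}$ depends only on the $R$-family containing $\ee$ and on the position of $\ee$ in it. By lack of memory, this pair has the same law as it has given $\ee<W_R$. This proves (i).

For (ii), the same decomposition applies to the word preceding the first $R$-step, with all $k_l=0$. The factor $1-s$ is replaced by $s\kappa(R)/\kappa(\eps)$.
\end{proof}

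\begin{proof}[Proof of Theorem~\ref{thm:markov}]
Write $b^\eps$ for the restriction of $b$ to $(\eps,\infty)$. Until it pops the smallest atom $a$ of $b^\eps$, the $\eps$-chain started from $b^\eps$ behaves like the chain started from $0$ and stopped before its first $a$-step. By Theorem~\ref{thm:constr}(ii) and iteration, $\PP_{b^\eps}$ is therefore the law of a concatenation of i.i.d.\ $\eps$-families, separated by an independent $\eps$-chain started from $b^\eps$. The same is true of $\PP_b$, except for the law of the first piece. The restriction of $B^*$ to $(\eps,\infty)$ is the state of this chain, so $B^*$ is c\`adl\`ag.

Let $T_k$ be the position of the $k$th tooth deeper than $\eps$, with $T_0=0$. For $H\in\cF_\tau$, the event $H\cap\{T_{k-1}\le\tau<T_k\}$ belongs to $\cF_{T_k-}$. It thus depends only on the first $k$ pieces and the first $k-1$ inputs. Consequently, given $\cF_\tau$, the inputs used after $\tau$ and the pieces that follow the current one are independent and have their original laws.

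Replace the part of the current piece lying after $\tau$ by an independent $\eps$-family, and erase everything up to $\tau$. The resulting comb $\cC^\eps$ has conditional law $\PP_{(B^*_\tau)^\eps}$. Since the teeth are dense, the length of the removed part tends a.s.\ to $0$ with $\eps$. The length of the added family tends to $0$ in probability. So $\cC^\eps$ converges in probability to the comb after $\tau$.

If $B^*_\tau\notin E$, then for each $\delta>0$, the first tooth deeper than $\delta$ would escape to infinity under $\PP_{(B^*_\tau)^\eps}$. This is impossible, because the comb has teeth after $\tau$. Hence $B_\tau^*\in E$ a.s., and then $\PP_{(B^*_\tau)^\eps}$ converges to $\PP_{B^*_\tau}$. This proves (i).

For (ii), view $\ee$ as the first point of a Poisson process of rate $\lambda$, and flag $a_j$ when $F_j$ contains a point of this process. Then $\ee$ falls in $F_J$, or in the final copy of $\cC$ if $J=0$, and the teeth $a_J,\ldots,a_1$ are still to come. The contribution of the current piece is given by Lemma~\ref{lem:spine}(i), after summing over $j$.
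\end{proof}

\section{From discrete to continuous}

\subsection{Convergence of the coalescent point process}

For each $p\ge1$, consider a model as in Section~\ref{sec:discrete}, and let $\gamma_p\to\infty$. We omit $p$ from the notation where possible. Set
\[
\cA^{(p)}=\sum_{i\ge1}\delta_{(i/p,\,A_i/\gamma_p)},
\]
and let $B^{*(p)}_t$ be the image of $B^*_{[pt]}$ under $x\mapsto x/\gamma_p$.

\begin{theorem}\label{thm:conv}
Let $\psi$ satisfy Grey's condition. The following assertions are equivalent.
\begin{enumerate}
\item[(a)] For every $x>0$, the law of $p^{-1}Z_{[\gamma_px]}$ given $Z_{[\gamma_px]}>0$ converges to $\mu_x$, weakly on $[0,\infty]$.
\item[(b)] $\cA^{(p)}$ converges in law to $\cA$, for the vague topology on $[0,\infty)\times(0,\infty]$.
\item[(c)] $(\cA^{(p)},B^{*(p)})$ converges in law to $(\cA,B^*)$ under $\PP_0$. The second coordinate carries the Skorokhod $J_1$ topology on paths of Radon measures on $(0,\infty)$.
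\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (b). The position of the first tooth deeper than $x$ is a functional with values in $[0,\infty]$. It is a.s.\ continuous at $\cA$, since no tooth has depth exactly $x$. For $\cA^{(p)}$, it is the rescaled size of the first $[\gamma_px]$-family. So (b) implies (a). We now assume (a) and prove (c).

\emph{Step 1: Numbers of subfamilies.} Fix $0<y<x$, and set $m=[\gamma_py]$ and $n=[\gamma_px]$. Let $G^p$ be the number of $m$-families in an $n$-family, and let $g^p$ be its generating function. Let $\varphi^p_n$ be the Laplace transform of the rescaled size of an $n$-family. Then $\varphi^p_n=g^p\circ\varphi^p_m$. Generating functions are equicontinuous on compact subsets of $[0,1)$. So (a) and Lemma~\ref{lem:chain}(iii) show that $g^p\to g_{y,x}$ on the interval $\{\varphi_y(\lambda):\lambda>0\}$. By Vitali's theorem, $\PP(G^p=k)\to\PP(G_{y,x}=k)$ for every $k$. The case $k=1$ reads
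\begin{equation}\label{eq:prod}
\prod_{m<l\le n}\PP(\zeta'_l=0)\longrightarrow\frac{\kappa(x)}{\kappa(y)}=\exp\Bigl(-\int_y^xr\Bigr).
\end{equation}

\emph{Step 2: Branching rates.} Set $\sigma_k=\sum_{m<l\le n}\PP(\zeta'_l=k)$ and $\sigma=\sum_{k\ge1}\sigma_k$. By \eqref{eq:prod}, $\limsup_p\sigma\le\int_y^xr$. Consider the tree of subfamilies of an $n$-family, down to level $m$. The probability that it has exactly one branch point, with $k+1$ children, lies between $\sigma_k(1-(k+1)\sigma)$ and $\sigma_k$. The probability that it has $k+1$ leaves and at least two branch points is at most $k\sigma^2$. Thus
\[
|\PP(G^p=k+1)-\sigma_k|\le(k+1)\sigma^2.
\]
In the $y$-chain, $G_{y,x}=k+1$ occurs in one of two ways. Either the first input is $(z,k)$ with $z\le x$ and the next $k$ inputs are deeper than $x$, or at least two of the first $k+1$ inputs have depth at most $x$. Hence
\[
\PP(G_{y,x}=k+1)=\int_y^xr_k+O((x-y)^2),
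\]
uniformly for $x,y$ in a compact subset of $(0,\infty)$. Apply these estimates on the intervals of a subdivision of $[y,x]$, let $p\to\infty$, and then let the mesh tend to $0$. We obtain
\begin{equation}\label{eq:rates}
\sum_{[\gamma_py]<l\le[\gamma_px]}\PP(\zeta_l'=k)\longrightarrow\int_y^xr_k(z)\,dz,\qquad k\ge1.
\end{equation}

Now fix $0<\eps<R$ and set $m=[\gamma_p\eps]$. Let $X$ and $N$ be the index and the value of the first nonzero term of an independent sequence $(\zeta'_l)_{l>m}$, with $X=\infty$ if there is none. By \eqref{eq:prod} and monotonicity, $\PP(X>\gamma_px)\to\kappa(x)/\kappa(\eps)$ uniformly on $[\eps,R]$. Moreover, $\PP(X=l,N=k)=\PP(X>l-1)\PP(\zeta'_l=k)$. Censor every mark deeper than $R$, that is, replace it by a fixed symbol. Then \eqref{eq:rates} shows that the censored law of $(X/\gamma_p,N)$ converges to the censored $\nu_\eps$.

\emph{Step 3: Marks.} Let $i_1<i_2<\cdots$ be the indices $i$ with $A_i>m$. After $k$ of the corresponding marks have been observed, call a finite level $A_{i_j}$, $j\le k$, a \emph{record} if $A_{i_l}<A_{i_j}$ for all $j<l\le k$. Given these $k$ marks, the coordinate of $D_{i_{k+1}}$ at a record $A_{i_j}$ equals $N_{i_j}-1$. Its other coordinates above $m$ are independent and have their original laws. This follows from (D) by induction: finding a mark reveals only the coordinates up to its depth, and those strictly below that depth are then resampled. (Retaining the records with value $0$ restores the Markov property; compare \cite{BP}.)

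We can therefore generate the next mark by drawing a fresh sequence $(\zeta'_l)_{l>m}$, overwriting its coordinates at the records, and taking the first nonzero term. Let $(X_{k+1},N'_{k+1})$ be the first nonzero term before overwriting. If $X_{k+1}$ is not a record, the result is exactly the output of the truncation rule with this input. If $X_{k+1}>\gamma_pR$, the two agree after censoring. By induction, the first $k$ censored marks are those given by the truncation rule, provided that those among $X_1,\ldots,X_k$ which are at most $\gamma_pR$ are distinct.

The law $\nu_\eps$ gives no mass to any single finite depth, so this proviso holds with probability tending to $1$. At inputs with distinct depths, the pattern of pushes and pops is locally constant. By Step 2, the rescaled censored marks converge in law to those of the $\eps$-chain, jointly with this pattern.

\emph{Step 4: Positions.} The increments $i_k-i_{k-1}$, with $i_0=0$, are the sizes of the $m$-families. They are i.i.d.\ and depend only on the groupings at levels up to $m$, so they are independent of the marks in Step 3. By (a), their rescaled law converges to $\mu_\eps$.

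By Theorem~\ref{thm:constr}(ii) and Skorokhod's representation theorem, we may assume that the positions and censored marks of the teeth deeper than $\eps$ converge a.s.\ to those of $\cC$, and that the pattern of pushes and pops agrees eventually on any fixed number of steps. The finite limiting positions are positive, distinct and locally finite. Hence the restrictions of $B^{*(p)}$ to $(\eps,R]$ converge in the $J_1$ topology, jointly with the censored teeth.

It remains to let $\eps\to0$ and $R\to\infty$. Metrize the vague topologies by $\sum_j2^{-j}(|\langle\cdot-\cdot,f_j\rangle|\wedge1)$, with $f_j$ continuous and compactly supported. Restricting $B^{*(p)}_t$ to $(\eps,R]$, or erasing the teeth of depth at most $\eps$, then causes an error that tends to $0$ uniformly. Moving the teeth deeper than $R$ to depth $\infty$ causes an error that tends to $0$ in probability, uniformly in $p$, because the number of teeth in each compact set is tight. This proves (c).
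\end{proof}

\begin{rem}
Step 3 shows that (a) implies the convergence of the $\eps$-discretized chains. Together with the next theorem, this recovers \cite[Theorem 4.3]{LP}. Note also that the limit $B^*$ is Markov, although the discrete sequences $(B_i)$ need not be.
\end{rem}

\subsection{Comparison with the convergence of population sizes}

In this subsection the environment is constant. Let $f$ be the offspring generating function, which depends on $p$, and let $f_n$ be its $n$th iterate. Convergence of the rescaled BGW processes to the CSB process, as assumed in \cite{LP}, implies
\begin{equation}\label{eq:sizes}
f_{[\gamma_px]}(e^{-\lambda/p})^p\longrightarrow e^{-u_x(\lambda)},\qquad x,\lambda>0.
\end{equation}

\begin{theorem}\label{thm:compare}
Assume \eqref{eq:sizes} for an arbitrary branching mechanism $\psi$. The following assertions are equivalent.
\begin{enumerate}
\item[(i)] The sequence $(\cA^{(p)})$ is tight.
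\item[(ii)] $\liminf_pf_{[\gamma_p\delta]}(0)^p>0$ for every $\delta>0$.
\item[(iii)] Grey's condition holds, and so do (a)--(c) of Theorem~\ref{thm:conv}.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $v_p(x)=p(1-f_{[\gamma_px]}(0))$ and $u^p_x(\lambda)=p(1-f_{[\gamma_px]}(e^{-\lambda/p}))$. Then $u^p_x(\lambda)\to u_x(\lambda)$ by \eqref{eq:sizes}, and $1-\varphi^p_{[\gamma_px]}(\lambda)=u^p_x(\lambda)/v_p(x)$. Assertion (ii) says that $v_p(\delta)$ is bounded in $p$ for every $\delta$.

If $v_p(\delta)\to\infty$ along a subsequence, the rescaled sizes of the $[\gamma_p\delta]$-families tend to $0$ in probability. Then $\cA^{(p)}([0,1]\times[\delta,\infty])\to\infty$ along this subsequence. So (i) implies (ii).

Assume (ii). Since $v_p(x)\ge u^p_x(\lambda)$, we have $u_x(\infty)\le\liminf_pv_p(x)<\infty$, so Grey's condition holds. For $\delta<x$, choose $C$ such that $f_{[\gamma_p\delta]}(0)\ge e^{-C/p}$ for large $p$. Then $v_p(x)\le u^p_{x-\delta}(C)$, whence $\limsup_pv_p(x)\le v(x-\delta)$. Letting $\delta\to0$ gives $v_p(x)\to v(x)$, which yields (a). Finally, (iii) clearly implies (i).
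\end{proof}

Condition (a) does not imply \eqref{eq:sizes}, even in constant environment.

\begin{prop}\label{prop:example}
Let $\psi$ satisfy Grey's condition and $\psi'(0+)>-\infty$, and let $\gamma_p\to\infty$. There are offspring laws with means at most $1/p$ for which (a) holds. For these laws, a population of $p$ individuals dies out within two generations with probability tending to $1$.
\end{prop}

\begin{proof}
Fix $p$, and let $n_p=\lceil p\gamma_p\rceil$. For $n\le n_p$, set $\lambda_n=u_{n/\gamma_p}(p)$ and $H_n(s)=u_{1/\gamma_p}(\lambda_{n-1}s)/\lambda_n$. Each $H_n$ is a bounded Bernstein function with $H_n(0)=0$ and $H_n'(0)<\infty$. For $\delta>0$, define
\[
w_0=1,\qquad w_n=w_{n-1}\delta^{n_p+1-n},\qquad F(s)=\sum_{n=1}^{n_p}w_nH_n(s/w_{n-1}).
\]
For small $\delta$, $f(s)=1-F(1-s)$ is a probability generating function, with mean $F'(0)=O(\delta)$.

In $F(w_{n-1}s)/w_n$, the term of index $j<n$ is at most $H_j'(0)s\delta^{n-j}$, and the terms of index $j>n$ are $O(\delta)$. So this function tends to $H_n$ locally uniformly as $\delta\to0$. By iteration, uniformly on $[0,1]$,
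\[
\frac{1-f_n(1-s)}{1-f_n(0)}\longrightarrow H_n\circ\cdots\circ H_1(s)=\frac{u_{n/\gamma_p}(ps)}{u_{n/\gamma_p}(p)}.
\]
Choose $\delta$ so that the mean, and the errors for all $n\le n_p$, are at most $1/p$. Taking $n=[\gamma_px]$ and $s=1-e^{-\lambda/p}$ gives $1-\varphi^p_n(\lambda)\to u_x(\lambda)/v(x)$, which is (a). The last assertion follows from Markov's inequality.
\end{proof}

\section{Embedding in a Poisson point process}\label{sec:poisson}

\subsection{Convergence of the truncation scheme}

We return to the comb $\cT^\eps$. Unlike $\cI^\eps$, it has its teeth at the atoms of $\cN$, and each tooth depends only on the atoms up to its position.

\begin{theorem}\label{thm:poisson}
The comb $\cT^\eps$, with positions multiplied by $c(\eps)$, converges in law to $\cC$ as $\eps\to0$. Without rescaling, it behaves as follows.
\begin{enumerate}
\item[(i)] If $\beta>0$, then a.s., for all $t_0,x>0$, the teeth of $\cT^\eps$ in $[0,t_0]$ that are deeper than $x$ do not depend on $\eps$ once $\eps$ is small enough. The limit comb, with positions multiplied by $\beta$, has the law of $\cC$.
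\item[(ii)] If $\beta=0$, then $\cT^\eps$ converges in probability to the null measure.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:same} and Theorem~\ref{thm:constr}. Since $c(\eps)\to\beta$, it gives (ii), and it identifies the limit in (i). It remains to prove the a.s.\ stabilization when $\beta>0$. We consider only the atoms with position in $[0,t_0]$.

\emph{Step 1: Sweeping through the depths.} For $\eps\le y$, let $S^\eps_y$ be the set of atoms whose output in $\cT^\eps$ is deeper than $y$, ordered by position. By Lemma~\ref{lem:chain}(i), this set determines those outputs. So it suffices to show that, with probability tending to $1$ as $\delta\to0$, the set $S^\eps_\delta$ is constant for small $\eps$.

The set $S^\eps_\eps$ consists of all atoms deeper than $\eps$. As $y$ increases, $S^\eps_y$ changes only at the depth of one of its elements, say $(\ell,y,n)$. This element is then the shallowest one in $S^\eps_{y-}$. By Lemma~\ref{lem:chain}(i), it is removed together with the next $n-1$ elements, or with all the later ones if there are fewer.

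Suppose that two sets $S,S'$ undergo this operation at the same atom. If the atom lies in exactly one of them, then $|S\triangle S'|$ increases by at most $n-2$. If it lies in neither, nothing changes. If it lies in both, then $|S\triangle S'|$ does not increase. To see this, it suffices to check that deleting the first element, if any, from each of two finite ordered sets does not enlarge their symmetric difference. This is clear if the first elements coincide or if one set is empty. Otherwise the earlier of the two first elements belongs to the symmetric difference, so deleting it gains $1$, while the other deletion loses at most $1$.

\emph{Step 2: Large jumps.} Write $r_n=r_n^0+r_n^1$, where $r_n^1$ is the contribution of the restriction of $\Lambda$ to $[1,\infty)$. Declare each atom $(\ell,x,n)$ \emph{large} independently with probability $r_n^1(x)/r_n(x)$. Since $\sum_nr_n^1\le\Lambda([1,\infty))/v$, the mean number of large atoms of depth at most $\delta$ is bounded by $t_0\Lambda([1,\infty))\int_0^\delta c$. So the event $\Omega_\delta$ that there is no such atom has probability tending to $1$ as $\delta\to0$.

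Let $\psi_0(\lambda)=\psi(\lambda)-\int_{[1,\infty)}(e^{-\lambda z}-1)\Lambda(dz)$, and set $\varrho=\sum_n(n-1)r_n^0$. Differentiating the identity \eqref{eq:gen} for $\psi_0$ at $s=1$ gives
\[
\varrho=2\psi_0(v)/v-\psi_0'(v)-\alpha.
\]
The function $\psi-\psi_0$ and its derivative are bounded on $[1,\infty)$. Hence \eqref{eq:der} yields $\varrho=(\log c)'+O(1)$ near $0$. As $c(0+)=\beta>0$, we conclude that
\begin{equation}\label{eq:rho}
\int_0^\delta\varrho(y)\,dy<\infty.
\end{equation}

\emph{Step 3: The total number of changes.} Let $x_1>x_2>\cdots$ be the depths of the atoms in $(0,\delta]$, and let $n_1,n_2,\ldots$ be their multiplicities. The sets $S^\eps_y$ change with $\eps$ only at these depths. For $y\ge x_j$, set
\[
\Delta_j(y)=\bigl|S_y^{x_j}\triangle S_y^{x_{j+1}}\bigr|,
\]
so that $\Delta_j(x_j)\le n_j-1$. Fix $y_0\in(0,\delta)$, and let $\Delta(y)=\sum_{j:\,y_0<x_j\le y}\Delta_j(y)$.

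Reveal first the positions of all atoms deeper than $y_0$. Then reveal their marks, and whether they are large, in increasing order of depth. The process $\Delta$ is adapted to this filtration. Each of the $M(y)$ atoms still unrevealed at depth $y$ is revealed with multiplicity $n$ at rate $r_n(y)$, and $\EE M(y)=t_0\kappa(y)$. Also $\Delta$ is bounded by the square of a Poisson variable.

By Step 1, revealing an atom of multiplicity $n$ increases $\Delta$ by at most $(n-1)+(n-2)d$, where $d$ is the number of symmetric differences that contain this atom. The sum of $d$ over the unrevealed atoms is $\Delta$. Kill the process, by setting it to $0$, when a large atom is revealed. While $\Delta>0$, this happens at rate at least $\sum_nr^1_n$. By the compensation formula, the expectation $\Phi(y)$ of the killed process is absolutely continuous, with $\Phi(y_0)=0$ and
\[
\Phi'\le t_0\kappa\varrho+(\varrho-r)\Phi.
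\]
Since $\kappa'=-r\kappa$, this reads $(\Phi/\kappa)'\le\varrho\,(t_0+\Phi/\kappa)$. Integrating, and letting $y_0\to0$, we obtain
\[
\EE\Bigl[\mathbf 1_{\Omega_\delta}\sum_{j\ge1}\Delta_j(\delta)\Bigr]\le t_0\kappa(\delta)\Bigl(\exp\int_0^\delta\varrho-1\Bigr).
\]
This is finite by \eqref{eq:rho}. So a.s.\ on $\Omega_\delta$, only finitely many of the integers $\Delta_j(\delta)$ are nonzero, and $S^\eps_\delta$ is constant for small $\eps$.
\end{proof}

\subsection{The case without Gaussian component}

When $\beta=0$, one might hope to succeed with another intensity, or another rule. The last theorem excludes this for all nonanticipating constructions, even if only the depths are required.

\begin{theorem}\label{thm:noembed}
Assume that $\beta=0$. There is a random set $\Gamma\subset(0,\infty)$, predictable in the natural filtration of $\cA$, that a.s.\ has zero Lebesgue measure and contains the positions of all the teeth.

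Consequently, suppose that $\cA$ is adapted to a filtration in which $\cN'$ is a Poisson random measure with intensity $dt\,\pi(dz)$, where $\pi$ is any $\sigma$-finite measure. Then a.s.\ no tooth of $\cA$ lies at the time of an atom of $\cN'$.
\end{theorem}

\begin{proof}
Let $Y_t(\eps)$ be the number of depths in $(\eps,1)$ that are shared by at least two teeth visible from $t$. This process is left-continuous and adapted to the filtration of $\cA$. Set $L(\eps)=-\log c(\eps)$, which tends to infinity as $\eps\to0$. We take $\lambda=1$ in Lemma~\ref{lem:spine}, and compare $Y$ at a typical position with $Y$ at a tooth.

At an exponential time $\ee$, the variable $Y_\ee(\eps)$ is Poisson. By \eqref{eq:ode},
\[
\sum_{j\ge1}\varphi_x^j\sum_{n\ge j}r_n(x)=\sum_nr_n(x)\frac{\varphi_x-\varphi_x^{n+1}}{1-\varphi_x}=\partial_x\log h_x,
\]
and the term $j=1$ is at most $r(x)$. Hence
\begin{equation}\label{eq:typical}
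\EE Y_\ee(\eps)\ge\log\frac{h_1(1)}{h_\eps(1)}-\log\frac{\kappa(\eps)}{\kappa(1)}=L(\eps)+O(1).
\end{equation}

Now let $R\le1$. The probability in Lemma~\ref{lem:spine}(ii) is equivalent to $\PP_0(\cdot\mid W_R<\infty)$. Under it, $Y_{W_R}(\eps)$ is Poisson with mean at most $\int_\eps^1(r-r_1)$. Set $\chi=\psi'(v)/\kappa$, so that $r=(\chi-1)\kappa$ and $\chi\ge1$. Since $r_1=v\psi''(v)/2$, we have $\chi'=\chi r-2r_1$. Therefore
\[
2(r-r_1)=(\chi-1)(2-\chi)\kappa+\chi'\le(2-\chi)\kappa+\chi'=(\log c)'+\chi',
\]
where the inequality is just $(2-\chi)^2\ge0$. It follows that
\begin{equation}\label{eq:tooth}
\int_\eps^1(r-r_1)\le\tfrac12L(\eps)+O(1).
\end{equation}

Choose $\eps_i\downarrow0$ with $L(\eps_i)\ge i^2$, and define the predictable set
\[
\Gamma=\Bigl\{t>0:\limsup_{i\to\infty}Y_t(\eps_i)/L(\eps_i)\le\tfrac12\Bigr\}.
\]
By Chebyshev's inequality and the Borel--Cantelli lemma, \eqref{eq:typical} gives $\ee\notin\Gamma$ a.s. So $\Gamma$ is a.s.\ Lebesgue-null. In the same way, \eqref{eq:tooth} gives $W_R\in\Gamma$ a.s.\ on $\{W_R<\infty\}$. Every tooth deeper than $R$ is preceded by an $R$-family, and the finitely many visible depths above $R$ do not affect the upper limit. So all teeth deeper than $R$ lie in $\Gamma$ a.s., and we let $R\to0$.

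Finally, $\Gamma$ remains predictable in any larger filtration. The compensation formula gives $\EE\int\mathbf 1_\Gamma(t)\,\cN'(dt,dz)=0$, which proves the last assertion.
\end{proof}

\begin{rem}
By Theorems~\ref{thm:poisson} and~\ref{thm:noembed}, the untruncated coalescent point process can be embedded without anticipation in the atoms of a time-homogeneous Poisson point process if and only if $\beta>0$. The insertion construction avoids the obstruction because it moves the atoms. For $\psi(\lambda)=\lambda^a$ with $1<a<2$, the factor needed to bring them back to the local time scale is $c(\eps)=((a-1)\eps)^{(2-a)/(a-1)}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AP} Aldous, D. and Popovic, L. (2005). A critical branching process model for biodiversity. \emph{Adv. in Appl. Probab.} \textbf{37} 1094--1115.

\bibitem{BLG} Bertoin, J. and Le Gall, J.-F. (2000). The Bolthausen--Sznitman coalescent and the genealogy of continuous-state branching processes. \emph{Probab. Theory Related Fields} \textbf{117} 249--266.

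\bibitem{BP} Blancas, A. and Palau, S. (2024). Coalescent point process of branching trees in a varying environment. \emph{Electron. Commun. Probab.} \textbf{29}, no.~28, 1--15.

\bibitem{BFS} Boenkost, F., Foutel-Rodier, F. and Schertzer, E. (2022). The genealogy of nearly critical branching processes in varying environment. arXiv:2207.11612.

\bibitem{DLG} Duquesne, T. and Le Gall, J.-F. (2002). Random trees, L\'evy processes and spatial branching processes. \emph{Ast\'erisque} \textbf{281}.

\bibitem{DLG2} Duquesne, T. and Le Gall, J.-F. (2005). Probabilistic and fractal aspects of L\'evy trees. \emph{Probab. Theory Related Fields} \textbf{131} 553--603.

\bibitem{FSS} Fleischmann, K. and Siegmund-Schultze, R. (1977). The structure of reduced critical Galton--Watson processes. \emph{Math. Nachr.} \textbf{79} 233--241.

\bibitem{FMM} Foucart, C., Ma, C. and Mallein, B. (2019). Coalescences in continuous-state branching processes. \emph{Electron. J. Probab.} \textbf{24}. arXiv:1812.00859.

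\bibitem{Grey} Grey, D. R. (1974). Asymptotic behaviour of continuous time, continuous state-space branching processes. \emph{J. Appl. Probab.} \textbf{11} 669--677.

\bibitem{JL} Johnston, S. G. G. and Lambert, A. (2023). The coalescent structure of uniform and Poisson samples from multitype branching processes. \emph{Ann. Appl. Probab.} \textbf{33}.

\bibitem{K} Kersting, G. (2021). On the genealogical structure of critical branching processes in a varying environment. arXiv:2102.08324.

\bibitem{L} Lambert, A. (2010). The contour of splitting trees is a L\'evy process. \emph{Ann. Probab.} \textbf{38} 348--395.

\bibitem{LP} Lambert, A. and Popovic, L. (2013). The coalescent point process of branching trees. \emph{Ann. Appl. Probab.} \textbf{23} 99--144.

\bibitem{LUB} Lambert, A. and Uribe Bravo, G. (2016). The comb representation of compact ultrametric spaces. arXiv:1602.08246.

\bibitem{P} Popovic, L. (2004). Asymptotic genealogy of a critical branching process. \emph{Ann. Appl. Probab.} \textbf{14} 2120--2148.

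\end{thebibliography}
\end{document}
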